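\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate,url}

\theoremstyle{plain}
\newtheorem*{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\ulx}{\underline{x}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ca}{\mathsf{ca}}
\newcommand{\Db}{\mathsf{D}^{\mathsf b}}
\newcommand{\fmod}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
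\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Derivations, annihilators and strong generators]{Derivations, cohomology annihilators\\ and strong generators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of a theorem of Iyengar and Takahashi: if a ring is essentially of finite type over a field, or is an equicharacteristic excellent local ring, then its cohomology annihilator defines its singular locus and its module category has a strong generator. The annihilators are found by differentiating the matrices of a free resolution. The argument is the same for all fields, and uses neither differents nor separability.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this article is to deduce the main theorem of Iyengar and Takahashi~\cite{IT} from little more than the Leibniz rule and Cohen's theorem on coefficient fields.

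Throughout, rings are commutative and noetherian, and $\fmod R$ is the category of finitely generated $R$-modules. Let $\ca^n(R)$ be the ideal of elements that kill $\Ext^i_R(M,N)$ for all $i\ge n$ and all $M,N\in\fmod R$. The union $\ca(R)$ of these ideals is the \emph{cohomology annihilator}. We write $\mcV(I)$ for the set of primes containing an ideal $I$, and $\Sing R$ for the set of primes $\fp$ with $R_\fp$ not regular.

For $G\in\fmod R$, let $\add G$ consist of the summands of finite direct sums of copies of $G$. Let $|G|_n$ consist of the summands of modules that have a filtration of length $n$ with subquotients in $\add G$. If, for some $s$ and $n$, the class $\Omega^s_R(\fmod R)$ of $s$th syzygy modules lies in $|G|_n$, then $R\oplus G$ is a \emph{strong generator} for $\fmod R$.

\begin{Theorem}
Let $R$ be essentially of finite type over a field, or an equicharacteristic excellent local ring, and set $d=\dim R$.
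\begin{enumerate}[\quad\rm(1)]
\item $\mcV(\ca(R))=\mcV(\ca^{n}(R))=\Sing R$ for each $n\ge d+1$; in particular, for $n=2d+1$.
\item $\Omega^d_R(\fmod R)\subseteq|G|_n$ for some $G\in\fmod R$ and some integer $n$. In particular, $\fmod R$ has a strong generator.
\end{enumerate}
\end{Theorem}

Part (1) is contained in Theorems~\ref{th:eft} and~\ref{th:excellent}, and part (2) is Theorem~\ref{th:generator}. The statement includes \cite[Theorems~5.3 and~5.4]{IT}, which have $2d+1$ in (1) and, for excellent local rings that are not complete, $\Omega^{3d}_R$ in (2). The sharper bounds are not new: $d+1$ is due to Kimura~\cite{Kimura}, and combined with \cite[Theorem~5.2]{IT} it gives (2). Our contribution is the proof.

The proof in \cite{IT} obtains one non-zero annihilator from the noether different of a separable noether normalization. For imperfect fields this calls for Gabber's refinement of Cohen's theorem \cite[Th\'eor\`eme~7.1]{GO} in the local case, and for descent from the algebraic closure, through a compactness lemma, in the affine case. The singular locus is then reached by way of a strong generator. Dey, Lank and Takahashi~\cite{DLT} cover all quasi-excellent rings of finite dimension, but they start from a theorem of Aoki~\cite{Aoki} that rests on Gabber's weak local uniformization. Kimura takes these results as input, and lowers the degree by means of dualizing complexes.

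None of this is used below. We write $R=P/I$ with $P$ regular, after completing in the local case, and exhibit an element of $\ca^{d+1}(R)$ outside a given regular prime. It comes from Lemma~\ref{le:determinant}, a matrix computation valid over any ring $P$:
\begin{quote}
\emph{If $f_1,\dots,f_h$ are in $I$ and $D_1,\dots,D_h$ are derivations of $P$, then multiplication by $\det(D_if_j)$ on an $R$-module $M$ factors through $R\otimes_P\Omega^h_PM$.}
\end{quote}
The derivations need not be linear over a field, so imperfect fields require no separate treatment. Over a power series ring they are needed only at primes of dimension at most one, and there Cohen's theorem supplies them.

Jacobian determinants are a well-known source of annihilators; see Dieterich~\cite{Dieterich} for hypersurfaces, Wang~\cite{Wang}, and Iyengar and Takahashi~\cite{IT2}, who use a derived noether different. Those results concern the usual Jacobian ideal, which can be zero for a regular algebra over an imperfect field. The work closest to ours is a series of notes by de Jong~\cite{deJong}, on quotients of regular rings with many derivations, such as affine algebras over perfect fields. The strategy of Section~\ref{se:annihilators}, with the same determinant, is already there. It is carried out with Koszul algebras and Tate resolutions, which Lemma~\ref{le:determinant} and Proposition~\ref{pr:annihilator} replace. The operators in that lemma, Atiyah classes and homotopies, and their commutation rule are familiar from the theory of matrix factorizations; see Dyckerhoff and Murfet~\cite{DM} and Murfet~\cite{Murfet}.

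The two lemmas of Section~\ref{se:singular} are special cases of the Jacobian criteria of Zariski~\cite{Zariski} and Nagata~\cite{Nagata}; we prove them directly. The passage from (1) to (2) in Section~\ref{se:generators} is the induction of Dao and Takahashi \cite[\S5]{DT} and \cite[Theorems~5.1 and~5.2]{IT}. It is given in full, with no claim of originality. Besides textbook commutative and homological algebra, we quote only the facts stated in Remark~\ref{re:classical}.

\section{Cohomology annihilators}
\label{se:annihilators}

In this section $P$ is a ring and $R=P/I$ is a quotient of it. A \emph{derivation} is an additive map satisfying the Leibniz rule; a derivation \emph{of $P$} is one from $P$ to $P$. We write $\Omega^i_RM$ for an $i$th syzygy of $M$ in a resolution by finitely generated projective $R$-modules. It is unique up to projective summands, and $\Omega^0_RM=M$.

\begin{remark}
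\label{re:easy}
If $\ca^n(R)\not\subseteq\fp$, then $\Ext^n_R(R/\fp,R/\fp)_\fp=0$, so the residue field of $R_\fp$ has finite projective dimension and $R_\fp$ is regular. Hence for $n\ge d+1$ one has
\[
\Sing R\subseteq\mcV(\ca(R))\subseteq\mcV(\ca^n(R))\subseteq\mcV(\ca^{d+1}(R))\,.
\]
These sets therefore coincide as soon as $\ca^{d+1}(R)\not\subseteq\fp$ whenever $R_\fp$ is regular.
\end{remark}

\subsection*{Jacobian determinants}
Fix an integer $h\ge0$, elements $f_1,\dots,f_h\in I$ and derivations $D_1,\dots,D_h$ of $P$. Set $\delta=\det(D_if_j)$, so that $\delta=1$ when $h=0$.

\begin{lemma}
\label{le:determinant}
For each $M\in\fmod R$, multiplication by $\delta$ on $M$ factors through the $R$-module $R\otimes_P\Omega^h_PM$.
\end{lemma}

\begin{proof}
Let $(F,\partial)$ be a resolution of $M$ by finite free $P$-modules, with chosen bases. As $f_jM=0$, there are $P$-linear maps $\sigma_j\colon F\to F$ of degree $1$ such that
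\[
\partial^2=0\quad\text{and}\quad\partial\sigma_j+\sigma_j\partial=f_j\,.
\]
Read these as matrix equations and apply $D_i$ to every entry. With $\alpha_i$ the $P$-linear map of degree $-1$ given by the matrices $D_i(\partial)$, the result is
\[
\alpha_i\partial+\partial\alpha_i=0\quad\text{and}\quad
\alpha_i\sigma_j+\sigma_j\alpha_i=D_i(f_j)-\partial D_i(\sigma_j)-D_i(\sigma_j)\partial\,.
\]
On the complex $X=R\otimes_PF$ both $\alpha_i$ and $\sigma_j$ anticommute with $\partial$. They thus act on $\HH(X)$, and there they satisfy $\alpha_i\sigma_j+\sigma_j\alpha_i=D_i(f_j)$.

Let $x$ be in $\HH_0(X)=M$. Then $\alpha_1x=0$ for degree reasons, so moving $\alpha_1$ to the right yields
\[
\alpha_1\sigma_1\cdots\sigma_hx=\sum_{j=1}^h(-1)^{j-1}D_1(f_j)\,\sigma_1\cdots\widehat{\sigma_j}\cdots\sigma_hx\,.
\]
By induction on $h$ and expansion of $\delta$ along its first row, it follows that
\[
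\alpha_h\cdots\alpha_1\,\sigma_1\cdots\sigma_hx=\delta x\,.
\]
The map $\alpha_h\cdots\alpha_1\colon X_h\to X_0$ sends boundaries to boundaries. So multiplication by $\delta$ is the composite
\[
M\xrightarrow{\ \sigma_1\cdots\sigma_h\ }\HH_h(X)\subseteq X_h/\partial X_{h+1}\xrightarrow{\ \alpha_h\cdots\alpha_1\ }X_0/\partial X_1=M\,,
\]
and $X_h/\partial X_{h+1}=R\otimes_P\Omega^h_PM$.
\end{proof}

\begin{proposition}
\label{pr:annihilator}
Let $M,N$ be in $\fmod R$ and let $d\ge0$ be an integer with $\pd_PM\le h+d$. If $s\in P$ kills $\Tor^P_i(R,M)$ for all $i>h$, then $\delta s^d$ kills $\Ext^n_R(M,N)$ for all $n>d$.
\end{proposition}

\begin{proof}
Keep $X$ as above and set $C_i=X_i/\partial X_{i+1}=R\otimes_P\Omega^i_PM$. We claim that
\[
s^j\Ext^n_R(C_{h+d-j},N)=0\quad\text{for $0\le j\le d$ and $n>j$.}
\]
By Lemma~\ref{le:determinant}, the case $j=d$ gives the proposition. The case $j=0$ holds because $C_{h+d}$ is projective over $R$. Assume the claim for some $j<d$ and set $i=h+d-j$. The exact sequence
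\[
0\lra\HH_i(X)\lra C_i\lra\partial X_i\lra0\,,
\]
in which $\partial X_i=\Omega_RC_{i-1}$, induces for $n>j$ an exact sequence
\[
\Ext^{n-1}_R(\HH_i(X),N)\lra\Ext^{n+1}_R(C_{i-1},N)\lra\Ext^n_R(C_i,N)\,.
\]
Since $\HH_i(X)=\Tor^P_i(R,M)$ and $i>h$, the first term is killed by $s$. The last is killed by $s^j$, so $s^{j+1}$ kills the middle one. This is the claim for $j+1$.
\end{proof}

\subsection*{Regular primes}
The following condition allows one to choose $\delta$ outside a given prime.

\begin{definition}
The ring $P$ has \emph{enough derivations} at a prime $\fq$ if for each $f\in\fq$ whose image in $P_\fq$ is not in $\fq^2P_\fq$, there is a derivation $D$ of $P$ with $D(f)\notin\fq$.
\end{definition}

Each derivation of $P$ extends to $P_\fq$ and induces a linear form on the vector space $\fq P_\fq/\fq^2P_\fq$. The condition says that these forms span the dual space. In that case, for any $f_1,\dots,f_h\in\fq$ that are part of a regular system of parameters of $P_\fq$, there are derivations $D_1,\dots,D_h$ with $\det(D_if_j)\notin\fq$.

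\begin{theorem}
\label{th:regular-prime}
Assume that $P$ is regular and $d=\dim R$ is finite. Let $\fq\supseteq I$ be a prime at which $P$ has enough derivations. If $R_\fq$ is regular, then $\ca^{d+1}(R)\not\subseteq\fq/I$.
\end{theorem}

\begin{proof}
As $P_\fq$ and $R_\fq$ are regular, $I_\fq$ is generated by elements $f_1,\dots,f_h\in I$ that are part of a regular system of parameters of $P_\fq$. Choose derivations with $\delta=\det(D_if_j)\notin\fq$.

One has $I_\fq=\fp_\fq$ for a prime $\fp$ of height $h$ with $I\subseteq\fp\subseteq\fq$. Also $\pd_{P_\fq}R_\fq=h$, so $\Omega^h_PR$ is free at $\fq$. Clearing denominators, we find $s\in P\setminus\fq$ such that $s\fp\subseteq I$ and multiplication by $s$ on $\Omega^h_PR$ factors through a free $P$-module. The latter property implies that $s$ kills $\Tor^P_i(R,-)$ for all $i>h$.

It suffices to show that $\delta s^{d+1}$ kills $\Ext^n_R(M,N)_\fm$ for all $n>d$, all $M,N\in\fmod R$ and all primes $\fm\supseteq I$ of $P$. If $\fp\not\subseteq\fm$, then $s$ is zero in $R_\fm$. If $\fp\subseteq\fm$, then the regular local ring $P_\fm$ has global dimension
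\[
\dim P_\fm=h+\dim(P/\fp)_\fm\le h+d\,,
\]
and Proposition~\ref{pr:annihilator} applies to $P_\fm\to R_\fm$.
\end{proof}

\section{Derivations and singular loci}
\label{se:singular}

In this section we construct the derivations required by Theorem~\ref{th:regular-prime} and prove part (1) of the Theorem. Let $k$ be any field and $\ulx=x_1,\dots,x_e$ a set of indeterminates.

\begin{remark}
\label{re:classical}
We use the following classical facts.
\begin{enumerate}[\quad\rm(a)]
\item (Cohen) A complete local ring that contains a field has a \emph{coefficient field} $\ell$, that is, a subfield mapping onto the residue field. It is hence a quotient of a power series ring over $\ell$; see \cite[Theorem~28.3]{Matsumura}.
\item If $S$ is a one-dimensional complete local domain containing a field, then its normalization is a complete discrete valuation ring and a finite $S$-module. This is \cite[II, \S2, Proposition~3]{Serre}, applied to a finite extension $\ell[[y]]\subseteq S$.
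\item If $R$ is an excellent local ring, then by definition $\Sing R$ is closed and the fibers of $R\to\widehat R$ are regular. Quotients of $R$ are excellent. A flat algebra with regular fibers over a regular ring is regular. See \cite[\S32 and Theorem~23.7]{Matsumura}.
\end{enumerate}
\end{remark}

\begin{remark}
\label{re:section}
Let $\pi\colon B\to V$ be a surjection of rings whose kernel $J$ has square zero. If $\rho\colon V\to B$ is a ring homomorphism with $\pi\rho=\mathrm{id}$, then $b\mapsto b-\rho\pi(b)$ is a derivation $B\to J$ that restricts to the identity on $J$.
\end{remark}

\subsection*{Rings essentially of finite type}
Here a standard argument works at every prime.

\begin{lemma}
\label{le:polynomial}
A localization $P$ of $k[\ulx]$ has enough derivations at each prime $\fq$.
\end{lemma}

\begin{proof}
Let $\fn$ be the maximal ideal of the artinian ring $C=P_\fq/\fq^2P_\fq$ and $L$ its residue field. Let $f\in\fq$ have non-zero image in $\fn$, and choose an $L$-linear map $\lambda\colon\fn\to L$ with $\lambda(f)\ne0$. Since $C$ has a coefficient field, Remark~\ref{re:section} gives a derivation
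\[
P\lra C\lra\fn\xrightarrow{\ \lambda\ }L
\]
that does not vanish on $f$. It factors through the module of K\"ahler differentials of $P$ over $\mathbb Z$. This module is free, on the $\mathrm{d}x_i$ together with a $k$-basis of the differentials of $k$. So some coordinate of $\mathrm{d}f$ is not in $\fq$, and that coordinate of $\mathrm{d}$ is the required derivation of $P$.
\end{proof}

\begin{theorem}
\label{th:eft}
If $R$ is essentially of finite type over a field and $d=\dim R$, then $\mcV(\ca(R))=\mcV(\ca^n(R))=\Sing R$ for each $n\ge d+1$.
\end{theorem}

\begin{proof}
Write $R=P/I$ with $P$ as in Lemma~\ref{le:polynomial}, and apply Theorem~\ref{th:regular-prime} and Remark~\ref{re:easy}.
\end{proof}

\subsection*{Excellent local rings}
A derivation from $k[[\ulx]]$ to the residue field at $\fq$ may have unbounded denominators. To avoid this, we apply Cohen's theorem to a module-finite subalgebra of $C$ in place of $C$ itself.

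\begin{lemma}
\label{le:power-series}
The ring $P=k[[\ulx]]$ has enough derivations at each prime $\fq$ with $\dim P/\fq\le1$.
\end{lemma}

\begin{proof}
When $\fq$ is maximal the partial derivatives suffice, so assume that $S=P/\fq$ has dimension one. Let $C$, $\fn$, $L$, $f$ and $\lambda$ be as in the proof of Lemma~\ref{le:polynomial}, and let $V\subseteq L$ be the normalization of $S$; see Remark~\ref{re:classical}(b).

Lift a finite set of generators of the $S$-module $V$ to $C$, and let $B\subseteq C$ be the $P$-algebra generated by the lifts. These are integral over $P$, because $\fn^2=0$, so $B$ is a finite $P$-module. It maps onto $V$ with square-zero kernel $J=B\cap\fn$. Thus $B$ is a complete local ring containing a field. Choose a coefficient field $\ell\subseteq B$ and an element $t\in B$ lifting a uniformizer of $V$. The composite
\[
\ell[[T]]\xrightarrow{\ T\mapsto t\ }B\lra V
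\]
is bijective, since $V$ is a complete discrete valuation ring with residue field $\ell$. So $B\to V$ has a section, and Remark~\ref{re:section} gives a derivation $B\to J$ that is the identity on $J$.

The $S$-module $J$ is finitely generated. After multiplying $\lambda$ by a non-zero element of $S$, we may therefore assume $\lambda(J)\subseteq S$. We obtain a derivation
\[
E\colon P\lra B\lra J\xrightarrow{\ \lambda\ }S\quad\text{with}\quad E(f)\ne0\,.
\]

It remains to lift $E$ to $P$. Let $\tau\colon S\to P$ be a $k$-linear section of $P\to S$. Then $\tau E$ restricts to a derivation $k\to P$, and so the formula
\[
D(g)=\sum_\nu\tau E(c_\nu)\,\ulx^\nu+\sum_{i=1}^e\tau E(x_i)\,\frac{\partial g}{\partial x_i}
\qquad\text{for $g=\sum_\nu c_\nu\ulx^\nu$ with $c_\nu\in k$}
\]
defines a derivation of $P$. The difference between $E$ and the reduction of $D$ modulo $\fq$ is a derivation $P\to S$ vanishing on $k[\ulx]$. It maps $P=k[\ulx]+(\ulx)^{r+1}$ into $(\ulx)^rS$ for every $r$, and hence is zero. Thus $D(f)\notin\fq$.
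\end{proof}

The last step of the next proof, descent from the completion, is as in \cite[Theorem~5.3]{IT}.

\begin{theorem}
\label{th:excellent}
If $R$ is an equicharacteristic excellent local ring and $d=\dim R$, then $\mcV(\ca(R))=\mcV(\ca^n(R))=\Sing R$ for each $n\ge d+1$.
\end{theorem}

\begin{proof}
Let $\fp$ be a prime with $R_\fp$ regular. By Remark~\ref{re:classical}(c), there is an $a\in R\setminus\fp$ such that $R[1/a]$, and hence also $\widehat R[1/a]$, is regular.

Suppose that no power of $a$ lies in $\ca^{d+1}(\widehat R)$. Let $\fq$ be maximal among the primes of $\widehat R$ that contain this ideal and avoid $a$. Every non-zero prime of the local domain $\widehat R/\fq$ contains $a$, so only finitely many have height one. Each non-zero non-unit lies in one of these, by the principal ideal theorem, and prime avoidance yields $\dim\widehat R/\fq\le1$. Now $\widehat R$ is a $d$-dimensional quotient of a power series ring over a field, and $\widehat R_\fq$ is regular. Lemma~\ref{le:power-series} and Theorem~\ref{th:regular-prime} give $\ca^{d+1}(\widehat R)\not\subseteq\fq$, a contradiction.

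So $a^m\in\ca^{d+1}(\widehat R)$ for some $m$. For $M,N\in\fmod R$, faithful flatness gives an embedding
\[
\Ext^i_R(M,N)\subseteq\Ext^i_R(M,N)\otimes_R\widehat R\cong\Ext^i_{\widehat R}(\widehat M,\widehat N)\,.
\]
Hence $a^m$ is in $\ca^{d+1}(R)\setminus\fp$, and Remark~\ref{re:easy} applies.
\end{proof}

\section{Strong generators}
\label{se:generators}

In this section we deduce part (2) of the Theorem, following \cite{DT} and \cite{IT}. Call a class of finitely generated $R$-modules \emph{bounded} if it is contained in $|G|_n$ for some $G\in\fmod R$ and $n\ge1$.

\begin{remark}
\label{re:bounded}
Boundedness is clearly preserved by taking summands, by adding projective modules, and by restriction along a surjection of rings. In particular, the choice of syzygies is immaterial in what follows. Two further operations preserve it.

\emph{Extensions.} Let $0\to X\to Y\to Z\to0$ be exact, with $X\in|G|_m$ and $Z\in|H|_n$. If $X\oplus X'$ and $Z\oplus Z'$ carry the defining filtrations, then these combine to a filtration of $Y\oplus X'\oplus Z'$. Thus $Y\in|G\oplus H|_{m+n}$.

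\emph{Syzygies.} If $X\in|G|_n$, then $\Omega_RX\in|R\oplus\Omega_RG|_n$, by the Horseshoe Lemma.
\end{remark}

\begin{theorem}
\label{th:generator}
Let $R$ be essentially of finite type over a field, or an equicharacteristic excellent local ring, and set $d=\dim R$. The class $\Omega^d_R(\fmod R)$ is bounded, and hence so is its subclass $\Omega^s_R(\fmod R)$ for each $s\ge d$.
\end{theorem}

\begin{proof}
The hypothesis passes to non-zero quotients, and the conclusion is trivial for the zero ring. By noetherian induction we may assume that the theorem holds for $R/I$ whenever $I\ne0$.

Suppose first that $R$ is a domain. If $d=0$, then $\fmod R=\add R$, so let $d\ge1$. The prime $(0)$ is not in $\Sing R$, so Theorem~\ref{th:eft} or~\ref{th:excellent} provides a non-zero $a\in\ca^{d+1}(R)$. Set $S=R/aR$; then $\dim S\le d-1$.

Let $M\in\fmod R$ and $N=\Omega^d_RM$. As $a$ is a non-zerodivisor on $R$ and on $\Omega_RM$, a projective resolution of $\Omega_RM$ remains a resolution modulo $a$. Therefore
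\[
N/aN=\Omega^{d-1}_S(\Omega_RM/a\Omega_RM)\,.
\]
As $M$ varies, these modules form a bounded class, by the induction hypothesis, and then so do the modules $\Omega_R(N/aN)$. Take an exact sequence $0\to K\to F\xrightarrow{\pi}N\to0$ with $F$ finite free. Since $a$ is a non-zerodivisor on $N$, its pull-back along $a\colon N\to N$ has the form
\[
0\lra K\lra\pi^{-1}(aN)\lra N\lra0\,.
\]
This splits, because $a$ kills $\Ext^1_R(N,K)\cong\Ext^{d+1}_R(M,K)$. So $N$ is a summand of $\pi^{-1}(aN)=\Omega_R(N/aN)$, which settles the case of a domain.

Suppose now that $xy=0$ for non-zero $x,y\in R$. Each $M\in\fmod R$ is an extension of the $R/xR$-module $M/xM$ by the $R/yR$-module $xM$. By the Horseshoe Lemma and Remark~\ref{re:bounded}, it suffices to show that $\Omega^d_R(\fmod S)$ is bounded when $S=R/I$ with $I\ne0$. We check, by induction on $i$, that
\[
\Omega^i_R\,\Omega^{d-i}_S(\fmod S)\quad\text{is bounded for $0\le i\le d$.}
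\]
For $i=0$ this is the theorem for $S$. Let $i<d$ and $N\in\Omega^{d-i-1}_S(\fmod S)$. Surjections $R^r\to S^r\to N$ give an exact sequence $0\to I^{\oplus r}\to\Omega_RN\to\Omega_SN\to0$, and hence an exact sequence
\[
0\lra(\Omega^i_RI)^{\oplus r}\lra\Omega^{i+1}_RN\lra\Omega^i_R\,\Omega_SN\lra0\,.
\]
The left term is in $\add\Omega^i_RI$ and the right term is in $\Omega^i_R\,\Omega^{d-i}_S(\fmod S)$. By Remark~\ref{re:bounded}, the assertion for $i$ implies the one for $i+1$.
\end{proof}

\subsection*{Derived categories}
As usual, generation passes from modules to complexes, and one recovers \cite[Corollary~7.2]{IT}.

\begin{corollary}
For $R$ as in Theorem~\ref{th:generator}, the category $\Db(\fmod R)$ is strongly finitely generated: its objects are built from a single one using shifts, finite sums, summands and a bounded number of cones.
\end{corollary}

\begin{proof}
Suppose $\Omega^d_R(\fmod R)\subseteq|G|_n$. Every module, and so every bounded complex with zero differential, is built from $R\oplus G$ in $n+d$ steps. A bounded complex $X$, with cycles $Z$ and boundaries $B$, fits into an exact sequence of complexes $0\to Z\to X\to\Sigma B\to0$ whose ends have zero differential. So $2(n+d)$ steps suffice for $X$.
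\end{proof}

\end{document}
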